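\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Extensive Chaos in a Bandpass Optical Feedback System: Sharp Scaling of Entropy and Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a model of the opto-electronic device of Blakely, Illing and Gauthier has high-dimensional chaotic solutions, and we determine how their complexity scales. The interferometer nonlinearity is left unchanged, and each of the two low-pass elements of the loop is given its own pole. Let $\tau$ be the delay and $\Omega$ the unity-gain frequency, which is proportional to the square root of the gain. When $\Omega$ is large compared with $1/\tau$ and with the corner frequencies, the topological entropy is of order $\Omega$. On an invariant set with entropy of this order, the number of positive Lyapunov exponents and the Lyapunov dimension are of order $\Omega\tau$. Upper and lower bounds agree up to absolute constants, uniformly in the delay and the interferometer offset. The proof requires both low-pass poles and does not show that the chaotic set is attracting.
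\end{abstract}

\begin{IEEEkeywords}
Optoelectronic devices, Delay effects, Chaos, Entropy, Lyapunov exponents, Nonlinear differential equations
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{D}{elayed} feedback lets a device with a few components produce chaos with many degrees of freedom. Since the work of Farmer \cite{farmer}, simulations have indicated that the dimension of such chaos grows in proportion to the delay while the entropy levels off \cite{ikeda,leberre,vicente}. Blakely, Illing and Gauthier \cite{big} built a fast source of this kind from a diode laser, a Mach-Zehnder interferometer and a bandpass feedback loop. At one operating point they computed a Lyapunov dimension of about 22. They described the pass band as setting the time scale, and the delay and gain as setting the complexity. Later studies of bandpass loops treated the Hopf bifurcations \cite{hopf}, the routes to chaos \cite{peil}, and broadband chaos that coexists with a stable steady state \cite{callan}.

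Much less has been proved. The classical existence theorems for chaos in delay equations use specially constructed nonlinearities \cite{heiden,lw1,lw2}. H\'enot, Lessard and Mireles James \cite{henot} recently gave a computer-assisted proof for the Mackey-Glass equation near one parameter point, starting from a periodic orbit with a single unstable multiplier. For the dimension there are upper bounds \cite{mp}, including effective ones that are linear in the delay \cite{anikushin}. Their sharpness is tested at equilibria, which carry no entropy. We know of no published lower bound on the entropy of an interferometer loop, let alone one of the correct order in the gain and the delay.

In this paper we obtain matching upper and lower bounds. Our model differs from that of \cite{big} in one respect. There, low-pass filtering is attributed to the photodiode and to the connections to the laser, and the two are lumped into one pole. We keep a pole for each. The second time constant may be arbitrarily short, although the required gain increases as it decreases.

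The proof uses several familiar ideas. At large gain the feedback reduces, by stationary phase, to isolated kicks. Their strength depends very sensitively on a phase, as in the anti-integrable limit of the standard map \cite{aubry}. Symbols are imposed through small changes made in advance, as in \cite{hayes}. Drift along neutral directions is corrected by the choice of branch, in the spirit of \cite{blender}. The new ingredient is a waveform whose kicks reproduce it, with estimates that do not depend on the number of kicks in the delay line.

We set up the model and state the result in Sec.~\ref{sec:model}. The kicks are derived in Sec.~\ref{sec:kicks} and used in Sec.~\ref{sec:coded} to build oscillations that carry an arbitrary binary sequence. Section~\ref{sec:chaos} gives the bounds on entropy and dimension.

\section{Mathematical Model of the Device}
\label{sec:model}

\subsection{Laser and Interferometer}

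Following \cite{big}, we let the laser power $P$ and the optical frequency respond linearly to the drive voltage. The detector signal is then
\begin{equation}
V_{\det}=\gamma P\,\{1+b\sin[\alpha(P-P_0)+\phi]\}.
\end{equation}
Here $\gamma$ is the feedback gain, $b$ the fringe visibility, $\alpha$ the interferometer sensitivity, $\phi$ its offset and $P_0$ the operating power.

\subsection{Bandpass Feedback Loop}

With low-pass time constants $\tau_1,\tau_2$, high-pass time constant $\tau_h$ and modulation sensitivity $\kappa$, the loop obeys
\begin{gather*}
\tau_1\dot V=-V+V_{\det}(t-\tau),\qquad \tau_2\dot W=-W+V,\\
\dot P=-(P-P_0)/\tau_h+\kappa\dot W .
\end{gather*}
The model of \cite{big} is the case $\tau_2=0$.

\subsection{Full Model and Parameter Range}

Put $x=\alpha(P-P_0)$, $g=\kappa\gamma$ and $\beta=gb\alpha P_0$. Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of $1/\tau_h,1/\tau_1,1/\tau_2$. An invertible affine change from $(V,W,P)$ to $(x,\dot x,z)$ gives
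\begin{gather}
\ddot x+\sigma_1\dot x+\sigma_2x+z=\frac{F(x(t-\tau))}{\tau_1\tau_2},\qquad \dot z=\sigma_3x,\label{model}\\
F(x)=\beta\sin(x+\phi)+gx\,[1+b\sin(x+\phi)].\nonumber
\end{gather}
We allow any $\beta>0$, $0\le b\le1$, $0\le g\le1/6$ and $\phi\in\mathbb R$. The experiment has $g<0.09$, and $g=0$ is the pure sine law of a loop with an external modulator. Above the corner frequencies, $\beta$ times the gain of the filter is approximately $\Omega^2/\omega^2$, where
\begin{equation}
\Omega=\sqrt{\beta/(\tau_1\tau_2)} .
\end{equation}

A state consists of $x$ on $[t-\tau,t]$ together with $\dot x(t)$ and $z(t)$, with the supremum norm. Let $\Phi_t$ be the semiflow, and let $\mathcal A$ be the set of states of solutions that are bounded on the whole time axis. Entropies and Lyapunov exponents are taken per unit time. We write $D_L$ for the Lyapunov (Kaplan-Yorke) dimension and $\dim_B$ for the upper box dimension.

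\begin{theorem}\label{thm}
There are absolute constants $c,C>0$ such that the following holds whenever
\begin{equation}
\Omega\,\min(\tau,\tau_h,\tau_1,\tau_2)\ge C. \label{range}
\end{equation}
There are $0<T\le C/\Omega$ and a compact set $\Lambda=\Phi_T\Lambda\subset\mathcal A$ with these properties.

(a) The full one-sided shift on two symbols is a continuous factor of $\Phi_T|_\Lambda$, and
\[
c\,\Omega\le h_{\rm top}(\Lambda)\le h_{\rm top}(\mathcal A)\le C\,\Omega .
\]

(b) Every ergodic $\Phi_T$-invariant probability measure on $\Lambda$ has at least $c\,\Omega\tau$ Lyapunov exponents that are $\ge1/\tau$, and
\[
c\,\Omega\tau\le D_L\le C\,\Omega\tau .
\]
At least one such measure has entropy $\ge c\,\Omega$.

(c) $c\,\Omega\tau/\ln\beta\le\dim_B\Lambda\le\dim_B\mathcal A\le C\,\Omega\tau$.
\end{theorem}

For a given filter and delay, (\ref{range}) holds at all large $\beta$. Once it holds, it holds for every longer delay.

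\section{Large Gain: Feedback as a Train of Kicks}
\label{sec:kicks}

The proof uses four absolute constants, fixed in this order: a small $\eta$, a much smaller $\delta$, a large $K$ and a much larger $A$. The constant in (\ref{range}) is fixed last. We put $\varepsilon=A^{-1/30}$, so that $\varepsilon\le\delta$. In this section and the next, $C$ and the constants in $O(\cdot)$ do not depend on $\delta$, $K$, $A$ or the device parameters.

\subsection{Scaled Variables and Reference Waveform}

Set $t=ds$, $x=AX$ and $z=AG/d^2$, where $d=\sqrt r\,A^{3/4}/\Omega$. By (\ref{range}) we can choose $r\in[10,20]$ so that the scaled delay is
\[
m=\tau/d=18M-5,\qquad M\in\mathbb N,\quad M\ge A .
\]
Write $X_n(s)=X(s-nm)$ and $B=r\sqrt A$. Then (\ref{model}) becomes
\begin{equation}
\begin{split}
X''+\nu_1X'+\nu_2X+G&=B\sin(AX_1+\phi)+R(X_1),\\
G'&=\nu X,
\end{split}\label{scaled}
\end{equation}
with $R(X)=\nu_3X[1+b\sin(AX+\phi)]$. Here $\nu_1=d\sigma_1$, $\nu_2=d^2\sigma_2$, $\nu_3=d^2g/(\tau_1\tau_2)$ and $\nu=d^3\sigma_3>0$. By (\ref{range}) all four are at most $A^{-3}$.

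One can think of $X$ as the height of a ball under gravity $G$. The sine averages out except when $X_1$ is at a peak, and then it kicks the ball. Our reference motion has period 18:
\begin{equation}
Y(s)=\begin{cases}-\frac52-\frac12s^2,&-5\le s\le1,\\[2pt] \frac{19}2-\frac12(s-6)^2,&1\le s\le13.\end{cases}
\end{equation}
It is continuous and has mean zero. Modulo 18, its \emph{peaks} are at $6$ and $0$. Its \emph{bounces} are at $1$ and $13$, where $Y'$ jumps by $6$ and $12$. Since $m\equiv-5$, every peak is followed one delay later by a bounce.

Divide time into \emph{cells} $I_j=[e_{j-1},e_j]$, with $e_j=18j+\frac12$. Each cell contains a bounce, a peak, a bounce and a peak, in that order. The interval $I_j-m$ lies in $I_{j-M}\cup I_{j-M+1}$, and its peaks are the two peaks of $I_{j-M}$.

Fix a smooth function $\zeta$ supported in $(-\frac14,\frac14)$ and equal to 1 on $[-\frac15,\frac15]$. A \emph{seeded solution} solves (\ref{scaled}) for $s>e_0$ and has, for $s\le e_0$, the history
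\begin{equation}
G=1,\quad X=Y+\sum_pc_p\,\zeta(s-p),\quad|c_p|\le A^{-1/2}. \label{seed}
\end{equation}
The sum is over the peaks of $Y$ in $I_{1-M},\dots,I_0$. We call the solution \emph{tame} up to $e_J$ if, for $s\le e_J$, we have $|X-Y|\le1$ and $|G-1|\le\eta$, and also $|X'-Y'|\le\eta$ at distance at least $\eta$ from the bounces. In that case
\begin{equation}
X''=-G+\chi B\sin(AX_1+\phi)+O(A^{-1/2}) \label{acc}
\end{equation}
except at the bounces of the seed, where $\chi$ is the indicator of $s>e_0$. Also $G'=O(A^{-3})$.

\subsection{The Kicks}

For a Lipschitz function $\psi$ let $\|\psi\|=\sup|\psi|+\sup|\psi'|$.

\begin{lemma}\label{kick}
Let $X$ be tame up to $e_J$. Within $2\eta$ of each peak of $Y$ before $e_J$ there is a time $p$, called a peak of $X$, with $X'(p)=O(A^{-1/2})$. In the seed it is the peak of $Y$. Put $Q_p=r\sqrt{2\pi/G(p)}\ge24$. There are phases $\vartheta_p$ such that, for $1\le j<J+M$, $s\in I_j$ and every complex Lipschitz $\psi$ on $I_j-m$,
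\begin{multline}
B\int_{e_{j-1}-m}^{s-m}e^{i(AX+\phi)}\psi\\
=\sum_{p\in I_{j-M}}Q_pe^{i\vartheta_p}\psi(p)\,\mathbf 1_{s>p+m}+\rho(s),\label{kicks}
\end{multline}
\begin{equation}
|\rho(s)|\le C\varepsilon\|\psi\|+\sum_{p\in I_{j-M}}\frac{C|\psi(p)|}{1+\sqrt A\,|s-p-m|}. \label{rho}
\end{equation}
\end{lemma}

The usual stationary phase theorem does not apply, because $X''$ contains a fast ripple of size $\sqrt A$.

\begin{IEEEproof}
Let $\|\psi\|=1$, and write $\mathcal J$ for $\sqrt A\int e^{iAX}\psi$ over a subinterval. Before integrating by parts we split the interval at any jump caused by the seed or by $\chi$.

\emph{1) Nonstationary intervals.} Suppose $|X'|\ge v$ on an interval of length $l$, with $0<v\le1$. Integration by parts and (\ref{acc}) give
\[
\mathcal J=-ir\int\chi e^{iAX}\sin(AX_1+\phi)\frac{\psi}{X'^2}+O(A^{-1/2}v^{-2}),
\]
so that
\begin{equation}
|\mathcal J|\le Cv^{-2}(A^{-1/2}+l). \label{one}
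\end{equation}
If also $|X'\pm X_1'|\ge v$ for both signs, we integrate by parts again with the phases $A(X\pm X_1)$. Since $X''$ and $X_1''$ are $O(\sqrt A)$,
\begin{equation}
|\mathcal J|\le CA^{-1/2}v^{-4}. \label{two}
\end{equation}
This is $O(\varepsilon^3)$ when $v\ge\varepsilon^3$.

Now $X_1'(s)$ is close to $Y'(s+5)$. On the intervals $(-4,1)$, $(1,8)$, $(8,13)$, $(13,14)$, the difference $Y'(s)-Y'(s+5)$ equals $-1,5,-7,5$. The sum equals $1-2s$, $7-2s$, $19-2s$, $31-2s$. The exceptional points modulo 18 are therefore
\[
\Sigma=\{\tfrac12,\tfrac72,\tfrac{19}2\}\cup\{0,6\}\cup\{1,13\}\cup\{8,14\}.
\]
Call $s$ \emph{regular} if its distance from $\Sigma$ is at least $\frac15$. At regular points (\ref{two}) applies with $v=\frac1{10}$. It remains to treat the neighborhood $N$, of radius $\frac15$, of each point of $\Sigma$.

\emph{2) Removing the ripple.} Suppose all points of $N+5$ are regular. On a subinterval of $N$ where $\chi$ is constant, put
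\[
U=X'+\chi rA^{-1/2}\cos(AX_1+\phi)/X_1' .
\]
Apply (\ref{acc}) to $X$ and $X_1$, and write $\chi_1(s)=\chi(s-m)$. Then, up to $O(A^{-1/2})$,
\[
U'=-G-\chi\chi_1r^2\,\frac{\cos(AX_1+\phi)\sin(AX_2+\phi)}{X_1'^2}.
\]
The quantities $X_1'$ and $X_1'\pm X_2'$ are bounded away from zero. Integrating the last term by parts gives
\begin{multline}
U(s)-U(s')=-G(s')(s-s')\\+O(A^{-1}+A^{-1/2}|s-s'|). \label{U}
\end{multline}
In particular, on $N$ the function $X'$ is within $O(A^{-1/2})$ of a linear function with slope close to $-1$.

\emph{3) The points $\frac12,\frac72,\frac{19}2$.} Their shifts by 5 and by 10 are $\frac{11}2,\frac{17}2,\frac{29}2$ and $\frac{21}2,\frac{27}2,\frac32$. All lie at distance at least $\frac12$ from $\Sigma$. Step 2 thus applies to both $X$ and $X_1$, and $|X'+X_1'|\ge\varepsilon^3$ outside an interval of length $O(\varepsilon^3)$. Throughout $N$ we have $|X'|\ge\frac14$ and $|X'-X_1'|\ge\frac12$. Using (\ref{one}) on the short interval and (\ref{two}) elsewhere, we get $\mathcal J=O(\varepsilon^3)$.

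\emph{4) The peaks $0,6$.} Step 2 applies, because $5$ and $11$ are at distance at least 1 from $\Sigma$. Let $p$ be a zero of $U$ in $N$. By tameness it exists and lies within $2\eta$ of the center. On $N$ we have $|X'\pm X_1'|\ge\frac12$. By (\ref{U}), $|X'|\ge\varepsilon^3$ for $|s-p|\ge2\varepsilon^3$, so (\ref{two}) applies there.

For $|s-p|\le2\varepsilon^3$ we replace $X$ by
\[
\hat X=X+\chi rA^{-3/2}\sin(AX_1+\phi)/X_1'^2 ,
\]
which changes $\mathcal J$ by $O(\varepsilon^3)$. We have $\hat X'=U+O(1/A)$. With $\xi=\sqrt A(s-p)$, (\ref{U}) gives
\[
A\hat X=A\hat X(p)-\tfrac12G(p)\xi^2+\omega(\xi),
\]
where $\omega(0)=0$ and $|d\omega/d\xi|\le CA^{-1/2}(1+|\xi|)$. The function $e^{i\omega}\psi-\psi(p)$ also vanishes at $\xi=0$ and obeys this derivative bound. On each half-line, $e^{-iG(p)\xi^2/2}$ has a primitive of size $O(1/(1+|\xi|))$. One integration by parts shows that $e^{i\omega}\psi-\psi(p)$ contributes $O(\varepsilon^3)$. Hence, from the left end of $N$ up to $s$,
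\begin{equation}
\mathcal J=e^{iA\hat X(p)}\psi(p)\int_{-\infty}^{\xi}e^{-iG(p)y^2/2}dy+O(\varepsilon^3). \label{fresnel}
\end{equation}
The Fresnel integral differs by $O(1/(1+|\xi|))$ from a step of height $\sqrt{2\pi/G(p)}\,e^{-i\pi/4}$. This gives the main term of (\ref{kicks}), with $\vartheta_p=A\hat X(p)+\phi-\pi/4$.

\emph{5) The bounces $1,13$.} In the seed, Step 1 applies on each side of the bounce. Otherwise let $p$ be the peak of $X$ in $N-m$, and put $k=p+m$ and $\xi=\sqrt A(s-k)$. Integrating (\ref{acc}) with (\ref{fresnel}) for $\psi=1$ gives
\[
X'=f(\xi)-G(k)(s-k)+O(\varepsilon^3),
\]
where $f'(\xi)=r\sin(\text{const}-\frac12G(p)\xi^2)$. Tameness at the ends of $N$ puts $f(\pm\infty)$ within $O(\eta)$ of the one-sided limits of $Y'$. For $|\xi|\ge1/\eta$, therefore, $X'$ is within $O(\eta)$ of the corresponding linear branch of $Y'$, with a constant independent of $\eta$. There (\ref{two}) applies with $v=\frac14$.

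On $|\xi|\le1/\eta$ we have $X'=f+O(\varepsilon^3)$. The function $f$ has a bounded number of monotone pieces. On a subinterval of length $l$ of one piece it changes by at least $l^3/C$, because $|f'|\le y$ only on a set of measure $O(\sqrt y)$. So $|X'|\ge\varepsilon^3$ outside a bounded number of $\xi$-intervals of length $O(\varepsilon)$. These intervals contribute $O(\varepsilon)$, since $\sqrt A\,ds=d\xi$. By (\ref{one}) the rest contributes $O(A^{-1/2}\varepsilon^{-6})=O(\varepsilon)$.

\emph{6) The points $8,14$.} Here $|X'|\ge1$ and $X_1$ bounces. By Step 5, $X_1'$ is close to one of its two linear branches outside an interval of length $O(A^{-1/2})$. For either branch, $|X'\pm X_1'|\ge\frac12$. Estimates (\ref{one}) and (\ref{two}) give $\mathcal J=O(A^{-1/2})$.
\end{IEEEproof}

Taking $\psi=1$, we see that a peak at $p$ kicks $X'$ by $q_p=Q_p\sin\vartheta_p$ at time $p+m$. The remainder is bounded. It is $O(\varepsilon)$ in $L^1$, and $O(\varepsilon)$ at distance at least $\varepsilon$ from the kicks.

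\section{Oscillations with a Prescribed Code}
\label{sec:coded}

\subsection{Two Samples per Cell Fix the Waveform}

We monitor the quantities
\[
\ell_1=X'+\tfrac12G,\qquad \ell_2=X+3G-\tfrac38
\]
at the times $e_j$. Both vanish there for $X=Y$, $G=1$.

\begin{lemma}\label{rigid}
Suppose a seeded solution has $|\ell_1(e_j)|,|\ell_2(e_j)|\le\delta$ for $1\le j\le J$. Then it is tame up to $e_J$. Moreover, up to $e_J$, $G=1+O(\delta)$, the peaks are within $O(\delta)$ of those of $Y$, and the kicks are within $O(\delta)$ of $6$ or $12$.
\end{lemma}

\begin{IEEEproof}
We use induction on $j$. Translate $I_j$ to $[\frac12,\frac{37}2]$ and put $G_0=G(e_{j-1})$. Integrate (\ref{scaled}) using Lemma~\ref{kick}. By Gronwall's inequality $X$ and $X'$ are bounded on the cell, so the terms with $\nu,\nu_1,\nu_2,\nu_3$ are negligible. Up to $O(\varepsilon)$, then, $X$ consists of three parabolic arcs with second derivative $-G_0$, joined at the kick times $k_1<k_2$. The same holds for $X'$ away from the kicks. In particular, the peaks of $X$ lie within $O(\varepsilon)$ of the vertices.

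The bounds on $\ell_1$ place the first and third vertices at $O(\delta)$ and $18+O(\delta)$. The bounds on $\ell_2$ make their heights equal up to $O(\delta)$. If the middle vertex is at $s_*=6+u_j$, this says
\[
-k_1^2+(s_*-k_1)^2-(k_2-s_*)^2+(18-k_2)^2=O(\delta).
\]
Thus $s_*=(18k_2-162)/(k_2-k_1)+O(\delta)$. The kicks come from cell $j-M$, so $k_1=1+u_{j-M}+O(\varepsilon)$ and $k_2=13+O(\delta)$. We obtain
\begin{equation}
u_j=\frac{6u_{j-M}}{12-u_{j-M}}+O(\delta), \label{timing}
\end{equation}
with a constant that depends only on tameness. This recursion contracts by a factor close to $\frac12$, and $u_j=0$ in the seed. Hence $u_j=O(\delta)$ uniformly in $j$.

It follows that $X=G_0Y+\frac38(1-G_0)+O(\delta)$ on the cell. Since $Y$ has mean zero,
\[
G(e_j)-1=(1-\tfrac{27}4\nu)(G_0-1)+O(\nu\delta).
\]
Therefore $G=1+O(\delta)$, uniformly in $j$ and $\nu$. So $X'=Y'+O(\delta)$ outside $O(\delta)$-neighborhoods of the bounces. This gives the size of the kicks and, since $\delta\ll\eta$, tameness on $I_j$.
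\end{IEEEproof}

\subsection{Extending a Solution}

We now lengthen the stretch on which the samples are controlled by $L=\lfloor M/2\rfloor$ cells. The price is a small change in the past. Let $\theta=C_1/A$, with $C_1$ an absolute constant chosen below. Given $J\ge0$, define the weights
\begin{align*}
w_j&=\max(\theta,K^{j-J-1})&&(J-M<j\le J),\\
w_{j-M}&=\theta w_j&&(j\le J).
\end{align*}
Since $M\ge A$ is large, $w_j=\theta$ for $J-M<j\le J+L-M+1$. Also $w_j\le w_{j+1}\le Kw_j$ and $w_J=1/K$.

\begin{lemma}\label{extend}
Let $X$ be a seeded solution with $|c_p|\le\frac12A^{-1/2}$ and $|\ell_1(e_j)|,|\ell_2(e_j)|\le\frac34\delta$ for $1\le j\le J$. For any signs $\varsigma_j=\pm1$ there is a seeded solution $(X+Z,G+\Gamma)$ with
\begin{equation}
\ell_1(e_j)=\tfrac12\varsigma_j\delta,\quad\ell_2(e_j)=0\qquad(J<j\le J+L), \label{target}
\end{equation}
\begin{equation}
\|Z\|_{I_j}+\sup_{I_j}|\Gamma|\le C_3w_j\qquad(j\le J). \label{change}
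\end{equation}
The constant $C_3$ does not depend on $K$ or $A$. A seed coefficient in $I_j$ changes by at most $\min(w_j,\theta)$.
\end{lemma}

We take $K=100\,C_3/\delta$.

\begin{IEEEproof}
We first meet all requirements with artificial impulses and then remove the impulses.

\emph{1) A family of forced solutions.} To each peak $p\in I_j$ of $X$ with $1-M\le j\le J+L-M$ assign a number $a_p$ with $|a_p|\le w_j$. For the later peaks up to $e_J$ put $a_p=0$. Add $a_p$ to the seed coefficients $c_p$. Then solve (\ref{scaled}) forward, allowing a jump of the velocity at the two times $p+m$ in each cell.

In an \emph{old} cell, $1\le j\le J$, choose the jumps so that the difference $Z$ from $X$ satisfies $Z(p)=a_p$ at both peaks of the cell. In a \emph{new} cell, $J<j\le J+L$, choose them so that (\ref{target}) holds. The delayed terms are already known at that point, so each choice is a linear $2\times2$ problem. The matrices are close to
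\[
\begin{pmatrix}5&0\\17&5\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&1\\35/2&11/2\end{pmatrix},
\]
respectively. The forced solution is thus well defined and continuous in $a=(a_p)$.

Its feedback term is $B\,\mathrm{Im}\,[e^{i(AX_1+\phi)}e^{iAZ_1}]$. We can therefore apply Lemma~\ref{kick} to the unperturbed $X$ and absorb $Z$ in $\psi$. The total kick at $p+m$ is
\begin{equation}
q_p(a)=Q_p\sin(\vartheta_p+Aa_p)+(\text{artificial jump}). \label{total}
\end{equation}

\emph{2) Old cells.} We prove by induction on $j$ that (\ref{change}) holds and that
\begin{equation}
|q_p(a)-q_p|\le C_2w_j\qquad(p+m\in I_j), \label{dq}
\end{equation}
with $C_2$ independent of $C_1$. In the seed, (\ref{change}) is clear.

Use Lemma~\ref{kick} with $\psi=e^{iAZ}-1$. By induction, $\|\psi\|\le CC_1C_3Kw_j$ on $I_j-m$. At the peaks, $|\psi(p)|\le A|a_p|\le C_1w_j$. Include in $\rho$ the smaller contribution of $R$, whose derivative is $O(A^{-2})$. For large $A$, (\ref{rho}) gives
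\begin{equation}
\|\rho\|_{L^1(I_j)}+|\rho(e_j)|\le w_j,\qquad\sup|\rho|\le CC_1w_j. \label{rho2}
\end{equation}

Put $\Gamma_j=\Gamma(e_j)$, $y_j=Z'(e_j)+\frac12\Gamma_j$ and
\[
E_j=w_j+\delta(|y_{j-1}|+|\Gamma_{j-1}|).
\]
By the first bound in (\ref{rho2}), up to $O(E_j)$ the function $Z$ on $I_j$ consists of three parabolic arcs with second derivative $-\Gamma_{j-1}$. Each vanishes at its peak of $X$, the first of these peaks lying just before the cell. This includes $j=1$, since $Z,Z',\Gamma$ vanish at $e_0$. Moving the peaks to $0,6,18$ and the joints to $1,13$ costs another $O(E_j)$.

The first arc has slope $y_{j-1}$ at $0$. Continuity at $1$ gives the second arc the slope $-(y_{j-1}+12\Gamma_{j-1})/5$ at $6$. Continuity at $13$ then gives
\[
y_j=\tfrac7{25}y_{j-1}+\tfrac{144}{25}\Gamma_{j-1}+O(E_j).
\]
For $\Gamma=1$ the fixed point is $y=8$. Its arcs are $8s-\frac12s^2$ on $[-5,1]$ and $-4(s-6)-\frac12(s-6)^2$ on $[1,13]$, with total integral $-117-126=-243$. Put $v_j=y_j-8\Gamma_j$. By linearity and $\Gamma'=\nu Z$,
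\begin{equation}
\begin{split}
v_j&=\tfrac7{25}v_{j-1}+O(E_j),\\
\Gamma_j&=(1-243\nu)\Gamma_{j-1}+\nu\,O(|v_{j-1}|+E_j).
\end{split}\label{zero}
\end{equation}

Let $\bar v$ and $\bar\Gamma$ be the maxima of $|v_i|$ and $|\Gamma_i|$ over $0\le i\le j$. We have $v_0=\Gamma_0=0$, and the weights are nondecreasing. Summing the two geometric series gives
\[
\bar v+\bar\Gamma\le C\,[w_j+\delta(\bar v+\bar\Gamma)].
\]
For small $\delta$ this yields $\bar v+\bar\Gamma\le Cw_j$, uniformly in $j$ and $\nu$. Hence $Z$, $\Gamma$ and the jumps in slope between the arcs are $O(w_j)$, which proves (\ref{dq}). We now fix $C_1=\max(C_2,2\pi)$. The second bound in (\ref{rho2}) controls $Z'$ and determines $C_3\ge C_2$. This closes the induction.

\emph{3) New cells.} These are driven by cells of weight $\theta$. There $\psi=e^{iAZ}$ has $\|\psi\|=O(1)$, so the forced solution again consists of three arcs up to $O(\varepsilon)$. By Lemma~\ref{rigid} the joints are within $O(\delta)$ of the bounces of $Y$. At $e_J$, (\ref{change}) gives $|\ell_1|,|\ell_2|\le\delta$ and $G+\Gamma=1+O(\delta)$. At later cell ends (\ref{target}) holds. The computation in Lemma~\ref{rigid} uses only these facts. It shows that every total kick $q_p(a)$ in a new cell is within $O(\delta)$ of $6$ or $12$.

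\emph{4) Removing the impulses.} In all cells $|q_p(a)|\le13$, while $Q_p\ge24$. Define $a_p'$ by
\[
Q_p\sin(\vartheta_p+Aa_p')=q_p(a).
\]
If $p+m$ is in a new cell, fix a branch of the inverse sine with $|Aa_p'|\le2\pi$. Then $|a_p'|\le\theta$, which is the weight of the cell of $p$. If $p+m$ is in an old cell $I_j$, take the branch through $\vartheta_p$. On it $|Q_p\cos|\ge20$, so (\ref{dq}) gives
\begin{equation}
|a_p'|\le\frac{C_2w_j}{20A}\le\frac{w_{j-M}}{20}. \label{back}
\end{equation}
Thus $a\mapsto a'$ maps a finite-dimensional box continuously into itself. By Brouwer's theorem it has a fixed point. There, by (\ref{total}), all artificial jumps vanish.
\end{IEEEproof}

Given any sequence $(\varsigma_j)_{j\ge1}$, start from $c_p=0$ and apply Lemma~\ref{extend} for $J=0,L,2L,\dots$. For a fixed cell $j$ and each $n\ge0$, at most three stages have $nM\le J-j<(n+1)M$. In those stages $w_j\le\theta^n/K$. So the later stages change $\ell_1(e_j)$ and $\ell_2(e_j)$ by at most $18C_3/K<\delta/4$ in total. The changes in each seed coefficient are absolutely summable, with sum $O(1/A)$.

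The hypotheses of the lemma therefore persist, and the seeds converge. The limit is a \emph{coded solution}: for all $j\ge1$,
\begin{equation}
|\ell_1(e_j)-\tfrac12\varsigma_j\delta|\le\tfrac14\delta,\qquad|\ell_2(e_j)|\le\tfrac14\delta. \label{coded}
\end{equation}
By Lemma~\ref{rigid} it is tame for all time. Since $X'(18j)=\ell_1(e_j)+O(\varepsilon)$, the symbol $\varsigma_j$ records whether the laser power is rising or falling at $s=18j$.

\section{Chaos}
\label{sec:chaos}

We now prove Theorem~\ref{thm}. Put $T=18d$. Since $A$ is an absolute constant, $\Omega T$ lies between two absolute constants.

\subsection{Symbolic Dynamics and Entropy}

On coded solutions $X$, $X'$ and $G$ are uniformly bounded, so their states form a precompact set. Let $\Lambda$ consist of all limits of states taken on coded solutions at times $e_{j_n}$ with $j_n\to\infty$. It is compact. Continuity and precompactness give $\Phi_T\Lambda=\Lambda$, and hence $\Lambda\subset\mathcal A$.

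By (\ref{coded}), $|\ell_1|\ge\delta/4$ on $\Lambda$. The sequence of signs of $\ell_1$ along a forward orbit thus depends continuously on the point. Every sequence occurs, because it can be prescribed from the index $j_n$ onward. This is the factor map, and $h_{\rm top}(\Lambda)\ge(\ln2)/T$. The variational principle provides an ergodic measure with at least half this entropy.

\subsection{Positive Lyapunov Exponents}

The derivative $D\Phi_t$ depends continuously on the state in operator norm and is compact for $t\ge\tau$. The multiplicative ergodic theorem \cite{thieullen,blumenthal} therefore gives each ergodic measure exponents $\lambda_1\ge\lambda_2\ge\cdots$ tending to $-\infty$, with two properties at almost every point. The sum $\lambda_1+\dots+\lambda_k$ is the maximal growth rate of $k$-volumes. The vectors with growth rate below a given $\lambda$ form a closed subspace, whose codimension is the number of exponents $\ge\lambda$.

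Take a coded solution and $J\ge M$. Repeat Steps 1 and 2 of Lemma~\ref{extend} for the variational equation, with $\psi=iAZ$ and without new cells. The estimates are unchanged, and the kick produced by $a_p$ is now $AQ_pa_p\cos\vartheta_p$. Regard the $2L$ numbers $a_p$ in the cells $J-M<j\le J+L-M$ as free data. By (\ref{back}), the map that returns the earlier $a_p'$ is linear and has norm at most $1/20$ for $\max|a_p|/w_j$. Its fixed point is thus unique and linear in the data.

We obtain a $2L$-dimensional space of solutions of the variational equation. If the data have maximum modulus $\theta$, the state at $e_J$ has norm at least $\theta$. By (\ref{change}), the state at $e_{J-nM}$ has norm at most $C_3\theta^n/K\le\theta^n$. Since $J$ is arbitrary, at every time $e_j$, $j\ge1$, the operator $D\Phi_{nMT}$ expands some $2L$-dimensional subspace by at least $\theta^{1-n}$. By continuity the same holds at every point of $\Lambda$, with the factor $\frac12\theta^{1-n}$.

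Since $MT\le2\tau$ and $\theta\le e^{-2}$, this is a growth rate of at least $1/\tau$. Suppose fewer than $2L$ exponents were $\ge1/\tau$. The vectors with rate below $1/\tau$ would then form a closed subspace that meets each expanded subspace nontrivially. By the uniform boundedness principle, the operator norm on that closed subspace grows at a rate below $1/\tau$, a contradiction. Hence at least $2L\ge\tau/(2T)$ exponents are $\ge1/\tau$, and $D_L\ge2L$.

\subsection{Upper Bounds and Fractal Dimension}

The upper bounds follow from a covering argument of the standard type. The impulse response of the filter has $L^1$ norm at most 2, and $|F(x)|\le\beta+|x|/3$. On $\mathcal A$, therefore, $|x|\le6\beta$. It follows that $\mathcal A$ is compact and that $P\ge0$ on it. Condition (\ref{range}) makes $\beta$ large, so $|F'|\le3\beta$ for $|x|\le6\beta$. In the variables $(x,\dot x/\Omega,z/\Omega^2)$ and the time $\Omega t$, system (\ref{model}) then has Lipschitz constant at most 5 in the maximum norm.

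Take a subset of $\mathcal A$ of diameter at most $D$. Cut it into $4^3=64$ pieces, in each of which the three current values vary by at most $D/4$. During the next time $1/(20\Omega)$ they vary by at most $D/2$. Then cut again, and continue. After one delay the whole state varies by at most $D/2$, so we can halve $D$ at least once in every time $2\tau$.

At time $t$ there are at most $64^{20\Omega t+1}\le64\,e^{84\Omega t}$ pieces. Their diameters have never exceeded the initial $D$, and are now at most $2^{1-t/(2\tau)}D$. Since $\Phi_t\mathcal A=\mathcal A$,
\[
h_{\rm top}(\mathcal A)\le84\,\Omega,\qquad\dim_B\mathcal A\le243\,\Omega\tau .
\]
The same covering applies to the unit ball under the variational equation. It bounds the growth of $k$-volumes:
\[
\lambda_1+\dots+\lambda_k\le84\,\Omega-\frac{k\ln2}{2\tau}.
\]
Thus $D_L\le243\,\Omega\tau+1$.

Finally, the bounds on the filter and on $F'$ show that feedback multiplies the supremum of a difference of solutions by at most $6\beta$ per delay. Distances in $\mathcal A$ therefore grow at most like $(7\beta)^{t/\tau}$, up to a factor independent of $t$. Points of $\Lambda$ that differ in one of their first $n$ symbols must then be separated by a fixed multiple of $(7\beta)^{-nT/\tau}$. There are $2^n$ such points, so
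\[
\dim_B\Lambda\ge\frac{\tau\ln2}{T\ln(7\beta)} .
\]
This completes the proof of Theorem~\ref{thm}.

\section{Summary and Discussion}

At large gain one frequency, $\Omega=\sqrt{\beta/(\tau_1\tau_2)}$, governs the chaos of the loop. The entropy is of order $\Omega$, however long the delay. The delay line holds of order $\Omega\tau$ peaks, and a fixed fraction of them each supply an unstable direction. This gives a quantitative form to the description of the device in \cite{big}. It also establishes, up to constants and on an invariant set, the dependence on the delay seen in \cite{farmer}.

The result holds for every offset $\phi$. At $\phi=\pi/2$ we have $|F'(0)|\le1/3$, so the steady state is linearly stable for every $\beta$. Chaos of arbitrarily high dimension then coexists with a stable steady state. Coexistence of this kind was observed in \cite{callan}.

The theorem has three limitations. First, it requires $\tau_2>0$. With one low-pass pole the phase cannot sweep much faster than the unity-gain frequency, and the feedback does not separate into kicks. Second, the constants in the lower bounds are far from practical values. The theorem says nothing about the operating point of \cite{big}, where $\beta\approx3.3$. Third, the upper bounds apply to every attractor, but we have not shown that typical initial conditions attain the lower bounds. Whether they do remains open.

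\end{document}
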